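\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator{\Coker}{Coker}\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\Img}{Im}\DeclareMathOperator{\hgt}{ht}
\def\cO{\mathcal O}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cN{\mathcal N}
\def\cV{\mathcal V}\def\cT{\mathcal T}\def\cB{\mathcal B}\def\cJ{\mathcal J}
\def\cm{\mathfrak m}\def\cp{\mathfrak p}\def\ca{\mathfrak a}
\def\fc{\mathfrak c}\def\fd{\mathfrak d}
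\def\PP{\mathbb P}\def\RG{\mathbf R\Gamma}

\title[Block-diagonal reduction of rectangular matrices]
{Block-diagonal reduction of rectangular matrices over commutative rings.\\
(Decomposition of modules via the blow-up of their support)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Decomposition of modules, matrices over commutative rings, Fitting ideals,
Rees algebras, multiplier ideals}

\begin{document}
\begin{abstract}
Let $A$ be an $m\times n$ matrix over a commutative ring, with $I_m(A)=J_1\cdots J_r$.
Does $\Coker(A)$ decompose accordingly? For square matrices and co-prime principal factors,
Kerner and Vinnikov proved that it does if and only if
$I_{m-1}(A)\subseteq\sum_i\prod_{j\ne i}J_j$.
We treat matrices of any size and factors of any codimension.
\begin{itemize}
\item The same criterion holds, over any commutative ring, when the Rees algebras of the $J_i$
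have linear resolutions and the powers of the $J_i$ are Tor-independent.
The theorem of Kerner and Vinnikov is the case of principal ideals.
\item Neither assumption can be dropped. In general the ideals $\{I_j(A)\}$ do not determine
decomposability, already for $3\times4$ matrices of linear forms.
\item For arbitrary co-prime factors one more equality of Fitting ideals gives a necessary and
sufficient criterion, provided $\Coker(A)$ has no torsion along the intersections of the $V(J_i)$.
\item For reduced factors on a smooth complex variety, and cokernels without embedded primes,
the inclusion above forces an explicit multiplier ideal to annihilate the obstruction to decomposability.
\end{itemize}
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
\subsection{}
Let $R$ be a commutative unital ring and $A\in\Mat_{m\times n}(R)$, $m\le n$.
If $A$ is left-right equivalent to a block-diagonal matrix, then its ideal of maximal minors is a product,
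$I_m(A)=J_1\cdots J_r$, and the minors of the next size satisfy
\begin{equation}\label{star}
I_{m-1}(A)\subseteq\sum_{i=1}^r\prod_{j\ne i}J_j.\tag{$*$}
\end{equation}
Kerner and Vinnikov \cite{KV} asked when, conversely, a factorization of $I_m(A)$ comes from a
decomposition of $\Coker(A)$. Their main theorem \cite[Theorem 4.1]{KV} answers this for $m=n$ and
$J_i=(f_i)$, with pairwise co-prime non-zero divisors $f_i$: condition \eqref{star} is necessary and sufficient.

That theorem concerns modules of projective dimension one, supported on hypersurfaces.
Supports of higher codimension require $m<n$. For this case \cite{KV} constructs an obstruction module $Q$,
and announces a criterion involving the cohomology of a determinantal complex.
We do not know of a published account of it.
The note \cite[\S1]{Ker} quotes a rectangular criterion from an early version of \cite{KV},
under the assumption $\ker(A)\subseteq I_m(A)R^n$. However, no decomposable non-square matrix satisfies
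this assumption, see \S\ref{Sec.Remarks}.iv.
Decomposability has also been studied for integrally closed modules of finite colength,
and up to integral closure, see \cite{HK,BM}. (In the case of finite colength all the factors have the same support.)

\subsection{}
We prove three criteria for rectangular matrices, and show where criteria of this type must stop.
\begin{itemize}
\item (\emph{The main result, theorem \ref{Thm.Main}}) Suppose the Rees algebra of each $J_i$ has a linear
resolution, and the powers of the $J_i$ are Tor-independent.
Then \eqref{star} is necessary and sufficient, and the summands have Fitting ideals exactly $J_i$.
The ring and the size of $A$ are arbitrary, and nothing is assumed about the kernel or the cokernel of $A$.

For principal ideals the assumptions reduce to those of \cite[Theorem 4.1]{KV}.
They also hold for two complete intersections that meet properly.
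In a regular ring they hold for Cohen--Macaulay ideals of codimension two and Gorenstein ideals of
codimension three, under a bound on the local numbers of generators (corollary \ref{Cor.Numerical}).

\item (\emph{Arbitrary co-prime factors, theorem \ref{Thm.General}})
Let $M_i$ be the quotient of $\Coker(A)$ by its torsion along the other components.
Then $Q=0$ if and only if \eqref{star} holds and $\prod\Fitt_0(M_i)=I_m(A)$.

\item (\emph{Mild singularities, theorem \ref{Thm.Multiplier}})
Take reduced factors of codimensions $c_i$ on a smooth complex variety, and a cokernel without embedded primes.
Then \eqref{star} implies $\cJ(\prod J_i^{c_i-1/2})\cdot Q=0$.
This gives the criterion for generic determinantal ideals of maximal minors, most of which are not
covered by theorem \ref{Thm.Main}.

\item (\emph{Sharpness, proposition \ref{Prop.Counter}})
There are pairs of $3\times4$ matrices with the same determinantal ideals, and with co-prime factors,
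of which only one is decomposable. They show that neither assumption of theorem \ref{Thm.Main} can be omitted.
\end{itemize}
One co-prime case is not settled here. If the factors are outside the class of theorem \ref{Thm.Main} and
$\Coker(A)$ has torsion along the intersections of the $V(J_i)$, then theorem \ref{Thm.General} decides the
decomposability only modulo this torsion.

\subsection{The structure of the paper}
\begin{enumerate}[\S 1]\setcounter{enumi}{1}
\item fixes the notation and checks that our assumptions survive blowing up.
\item proves the general criterion. Projectors are built from the adjugate matrix, an idea taken from
\cite[\S4.2]{KV}. The new point is that for a rectangular matrix they exist on the blow-up of $I_m(A)$,
even when the factors are no longer co-prime there.
\item proves the main theorem. We blow up the factors, decompose the cokernel upstairs, and descend by a
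vanishing lemma modelled on Castelnuovo--Mumford regularity. Examples and counterexamples follow.
\item treats the complex case. It uses Griffiths vanishing in the way vanishing theorems are used for
Skoda's division theorem in \cite{EL}.
\end{enumerate}

\section{Preparations}
\subsection{Notation and conventions}\label{Sec.Notation}
Rings, including local rings, need not be Noetherian.
\begin{enumerate}[\bf i.]
\item Throughout, $A\in\Mat_{m\times n}(R)$, $N:=\Img(A)\subseteq R^m$, $M:=\Coker(A)$, and
\[
I:=I_m(A)=J_1\cdots J_r,\qquad K_i:=\prod_{j\ne i}J_j,\qquad \Sigma:=K_1+\cdots+K_r .
\]
We always assume that \emph{each $J_i$ is finitely generated and contains a non-zero divisor}.
The unit ideal is allowed. Note that $IM=0$ and $K_j\subseteq J_i$ for $j\neq i$.
Condition \eqref{star} reads $\Fitt_1(M)\subseteq\Sigma$. For Fitting ideals see \cite[\S20]{Eis}.

\item Put $N_i:=\{\xi\in R^m:\ K_i^d\xi\subseteq N\text{ for some }d\}$ and $M_i:=R^m/N_i$. Then $J_iM_i=0$.
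As in \cite[\S3.2]{KV}, the obstruction $Q$ is defined by the exact sequence
\begin{equation}\label{Eq.Q}
0\to H^0_\Sigma(M)\to M\xrightarrow{\ \phi\ }\textstyle\bigoplus_iM_i\to Q\to0 .
\end{equation}
This sequence commutes with localization.

\item We call $M$ \emph{decomposable} if $M\cong\bigoplus M_i'$ with $\sqrt{\Fitt_0(M_i')}=\sqrt{J_i}$.
This is the notion used in \cite{KV}. We say that $M$ \emph{splits} if $\phi$ is an isomorphism and
$\Fitt_0(M_i)=J_i$ for all $i$. Splitting implies decomposability, and can be checked locally.

\item Over a local ring, a surjection $R^m\to\bigoplus W_i$ becomes a direct sum of surjections
$R^{m_i}\to W_i$ after a change of basis. (It is a minimal free cover plus a free summand sent to zero.)
Apply this to $R^m\to M$ and then to $R^n\to N$. Thus a decomposition of $M$ gives a block-diagonal reduction
$UAV^{-1}=\bigoplus A_i$. Over any ring the same holds after adding to $A$ a unit block and zero columns,
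by Fitting's lemma. We therefore state all the results for $M$.

\item For a submodule $L\subseteq R^m$ put $\det(L):=\Fitt_0(R^m/L)$.
For an $R$-algebra $S$ or an $R$-scheme $Y$, the image of $L$ generates $LS\subseteq S^m$, resp.\
$L\cO_Y\subseteq\cO_Y^m$. Two modules are \emph{Tor-independent} if their $\Tor_q$ vanish for all $q>0$.
\end{enumerate}

The following is the easy case of Lipman's lemma \cite{Lip}.

\begin{Lemma}\label{Lem.Cramer}
Suppose the ideal $\det(L)$ is invertible. Then $L$ is locally free of rank $m$, and $\wedge^mL\cong\det(L)$.
If $L'\subseteq L$ and $\det(L')=\det(L)$, then $L'=L$.
\end{Lemma}
\begin{proof}
Locally $\det(L)$ is generated by a non-zero divisor $\det(v_1,\dots,v_m)$, with $v_k\in L'$.
By Cramer's rule $v_1,\dots,v_m$ is a basis of $L$.
\end{proof}

\subsection{Co-prime, transversal and Rees-linear ideals}
\begin{Definition}\label{Def}
\begin{enumerate}[\bf 1.]
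\item The ideals $J_1,\dots,J_r$ are \emph{co-prime} if $J_i\cap K_i=J_iK_i$ and $J_i:K_i=J_i$ for all $i$.
\item They are \emph{transversal} if $R/J_i^{a_i}$ and $R/\prod_{j\ne i}J_j^{a_j}$ are Tor-independent,
for all $i$ and all $a_1,\dots,a_r\ge0$.
\item A finitely generated ideal $J$ containing a non-zero divisor is \emph{Rees-linear} if the following
holds over each local ring of $R$. For some generators $b_1,\dots,b_\mu$ of $J$, the Rees algebra has a graded
resolution over $R[T]=R[T_1,\dots,T_\mu]$,
\[
\cdots\to F_2\to F_1\to R[T]\to\textstyle\bigoplus_{a\ge0}J^a\to0,\qquad T_k\mapsto b_k,
\]
with $F_q$ free of finite rank and generated in degrees $\le q$.
\end{enumerate}
\end{Definition}

\begin{Remark}\label{Rem.Coprime}
\begin{enumerate}[\bf i.]
\item Principal ideals $J_i=(f_i)$ are Rees-linear. For them both co-primeness and transversality say that
$f_i$ is a non-zero divisor modulo $f_j$ for $i\ne j$. This is the pairwise co-primeness of \cite{KV}.
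\item Over a regular ring the vanishing of $\Tor_1$ of finite modules implies Tor-independence \cite{Aus,Lic}.
So transversality means $J_i^{a_i}\cap\prod_{j\ne i}J_j^{a_j}=\prod_jJ_j^{a_j}$.
Also, co-primeness means just $J_i\cap K_i=J_iK_i$. Indeed, the projective dimensions of $R/J_i$ and $R/K_i$
then add up locally. Hence no associated prime of $R/J_i$ contains $K_i$, by the Auslander--Buchsbaum formula.
\end{enumerate}
\end{Remark}

\subsection{The behaviour of the assumptions under blowing up}
Let $X\to\Spec(R)$ be the blow-up of a finitely generated ideal $J$. It is a closed subscheme of some
$\PP^{\mu-1}_R$, and $\cO_X(1)=J\cO_X$. If $(R,\cm)$ is local and $J$ contains a non-zero divisor, then
$X\neq\varnothing$ and all its closed points lie over $\cm$. As $R$-modules, the charts of $X$ are
\begin{equation}\label{Eq.Chart}
R[J/b]=\varinjlim\big(R\xrightarrow{b}J\xrightarrow{b}J^2\xrightarrow{b}\cdots\big),\qquad b\in J .
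\end{equation}
In particular, non-zero divisors of $R$ remain non-zero divisors on $X$.

\begin{Lemma}\label{Lem.BaseChange}
Let $S$ be an $R$-algebra, Tor-independent of $R/J^a$ for all $a$.
\begin{enumerate}[\bf 1.]
\item $X_S:=X\times_RS$ is the blow-up of $JS$.
\item If $J$ is Rees-linear and $JS$ contains a non-zero divisor, then $JS$ is Rees-linear.
\item $\RG(X,\cV)\otimes^{\mathbf L}_RS\cong\RG(X_S,\cV_S)$ for each vector bundle $\cV$ on $X$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $J^a\otimes S=J^aS$ and $\Tor_{>0}(J^a,S)=0$. This gives parts 1 and 2.
By \eqref{Eq.Chart} the terms of the standard \v Cech complex of $\cV$ are Tor-independent of $S$.
This gives part 3.
\end{proof}

\begin{Lemma}\label{Lem.Inherit}
Let $J_1,\dots,J_r$ be transversal and Rees-linear. Let $S$ be a chart, or a local ring, of the blow-up of $J_1$.
Then $S$ is Tor-independent of $R/J_j^a$ for $j\ne1$, and $J_1S,\dots,J_rS$ are transversal and Rees-linear.
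\end{Lemma}
\begin{proof}
It suffices to treat a chart. Take a pair of ideals $J_i^{a_i}$, $\prod_{j\ne i}J_j^{a_j}$.
Denote by $\fd$ the one that involves $J_1$, and by $\fc$ the other.
Then $R/\fc$ is Tor-independent of $R/J_1^k$ and of $R/\fd J_1^k$, hence of $J_1^k$ and of $J_1^k/\fd J_1^k$.
By \eqref{Eq.Chart} it is Tor-independent of $S$ and of $S/\fd S$. This gives the first claim, and also
\[
\Tor^S_q(S/\fd S,S/\fc S)=\Tor^R_q(S/\fd S,R/\fc)=0\qquad\text{for }q>0 .
\]
The ideal $J_1S$ is principal, and the others are Rees-linear by lemma \ref{Lem.BaseChange}.
\end{proof}

Denote by $X_i$ the blow-up of $J_i$. Iterating the two lemmas gives the following.

\begin{Corollary}\label{Cor.Product}
Let $J_1,\dots,J_r$ be transversal and Rees-linear, and let $\Lambda\subseteq\{1,\dots,r\}$.
Let $S$ be a local ring of the fibre product $\prod_{l\in\Lambda}X_l$ over $R$.
Then the ideals $J_iS$ are transversal and Rees-linear, they are principal for $i\in\Lambda$,
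and $S$ is Tor-independent of $R/J_j^a$ for $j\notin\Lambda$.
\end{Corollary}

\section{The obstruction to decomposability for arbitrary co-prime factors}
\begin{Theorem}\label{Thm.General}
Let $R$ be any commutative ring and let $J_1,\dots,J_r$ be co-prime.
\begin{enumerate}[\bf 1.]
\item If \eqref{star} holds, then $\prod_i\Fitt_0(M_i)$ and $I_m(A)\cdot\Fitt_0(Q)$ generate the same
ideal sheaf on the blow-up of $I_m(A)$.
\item $Q=0$ if and only if
\begin{equation}\label{Eq.Two}
I_{m-1}(A)\subseteq\sum_i\prod_{j\ne i}J_j\qquad\text{and}\qquad\prod_i\Fitt_0(M_i)=I_m(A).
\end{equation}
\item Suppose $H^0_\Sigma(M)=0$. Then $M$ is decomposable if and only if \eqref{Eq.Two} holds.
\end{enumerate}
\end{Theorem}

\subsection{The necessary conditions}
\begin{Lemma}\label{Lem.Necessary}
Suppose $J_i:K_i=J_i$ for all $i$. Then $\Fitt_0(M_i)\subseteq J_i$, and these two ideals have the same radical.
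If $M$ is decomposable, then $Q=0$. If $Q=0$, then \eqref{Eq.Two} holds.
\end{Lemma}
\begin{proof}
For $g\in K_i$ we have $M[1/g]=M_i[1/g]$. Hence each element of $\Fitt_0(M_i)$ is multiplied into
$I\subseteq J_i$ by a power of $K_i$, and so lies in $J_i$. The radicals agree because $J_iM_i=0$.

Let $M=\bigoplus M'_i$ be a decomposition. A power of $J_j$ kills $M_j'$, so $M'_j$ goes to zero in $M_i$ for
$i\ne j$. Thus $M_i'\to M_i$ is onto, and $Q=0$.

If $Q=0$, then $I\subseteq\Fitt_0(\bigoplus M_i)=\prod\Fitt_0(M_i)\subseteq I$. Moreover,
\[
\Fitt_1(M)\subseteq\Fitt_1(\textstyle\bigoplus M_i)=\sum_i\Fitt_1(M_i)\prod_{j\ne i}\Fitt_0(M_j)\subseteq\Sigma .\qedhere
\]
\end{proof}

\subsection{Projectors on the blow-up}
\begin{Proposition}\label{Prop.Retraction}
Let $J_1,\dots,J_r$ be co-prime and assume \eqref{star}. Let $S$ be a local $R$-algebra in which $IS$ is generated by a
non-zero divisor. Then $\phi\otimes S$ has a left inverse. Consequently
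\[
\textstyle\bigoplus_i(M_i\otimes S)\cong(M\otimes S)\oplus(Q\otimes S).
\]
\end{Proposition}
We do not assume that $S$ is flat, or that the ideals $J_iS$ are co-prime.
\begin{proof}
Choose an $m\times m$ submatrix $A_0$ of $A$ whose determinant $\Delta$ generates $IS$.
By \eqref{star} we can write $\Adj(A_0)=\sum B_i$ over $R$, with the entries of $B_i$ in $K_i$.
We record two divisibility properties, both over $R$.
\begin{itemize}
\item The entries of $A_0B_i=\Delta\cdot\mathrm{Id}-\sum_{j\ne i}A_0B_j$ lie in $K_i\cap J_i=I$.
\item If $\eta\in N_i$, then the entries of $B_i\eta$ lie in $I$.
Indeed, $\Adj(A_0)N\subseteq IR^m$ by Cramer's rule. So the entries of $\Adj(A_0)\eta$ lie in $J_i:K_i^d=J_i$.
Then those of $B_i\eta=\Adj(A_0)\eta-\sum_{j\ne i}B_j\eta$ lie in $K_i\cap J_i=I$.
\end{itemize}
By the first property the matrices $P_i:=A_0B_i/\Delta$ are defined over $S$, and $\sum P_i=\mathrm{Id}$.
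By the second, $P_i\eta=A_0(B_i\eta/\Delta)\in NS$ for $\eta\in N_i$.
Thus $P_i$ induces a map $M_i\otimes S\to M\otimes S$. The sum of these maps is left inverse to $\phi\otimes S$.
\end{proof}

For principal factors we recover the theorem of Kerner and Vinnikov. It starts the induction in \S\ref{Sec.Proof}.

\begin{Corollary}\label{Cor.Principal}
Let $R$ be local and let $J_i=(f_i)$ be co-prime. If \eqref{star} holds, then $M$ splits.
\end{Corollary}
\begin{proof}
Take $S=R$ above. Then $\phi$ is injective. As $f_iP_i=A_0(f_iB_i/\Delta)$, we have $f_iP_iR^m\subseteq N$,
and so $P_iR^m\subseteq N_j$ for $j\ne i$. Since $\sum P_j=\mathrm{Id}$, we get
$\phi(P_i\xi)=(0,\dots,\xi,\dots,0)$. Thus $\phi$ is onto.
By lemma \ref{Lem.Necessary}, $\Fitt_0(M_i)=f_i\ca_i$ with $\prod\ca_i=R$. Hence each $\ca_i=R$.
\end{proof}

\subsection{The proof of theorem \ref{Thm.General}}
Let $S$ be a local ring of the blow-up of $I$. Taking $\Fitt_0$ in proposition \ref{Prop.Retraction} gives
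$\prod\Fitt_0(M_i)\cdot S=I\cdot\Fitt_0(Q)\cdot S$. This is part 1.

Assume \eqref{Eq.Two}, and take a maximal ideal $\cm\subset R$. Choose $S$ at a point over $\cm$.
Cancelling the invertible ideal $IS$ we get $\Fitt_0(Q)S=S$. Hence $\Fitt_0(Q)\not\subseteq\cm$ for each $\cm$,
i.e., $Q=0$. The rest of parts 2 and 3 follows from lemma \ref{Lem.Necessary} and \eqref{Eq.Q}.\qed

\section{Decomposability criteria for rectangular matrices}
\begin{Theorem}\label{Thm.Main}
Let $R$ be any commutative ring and $A\in\Mat_{m\times n}(R)$. Suppose $I_m(A)=J_1\cdots J_r$, where the
ideals $J_i$ are transversal and Rees-linear. The following are equivalent.
\begin{enumerate}[\bf 1.]
\item $I_{m-1}(A)\subseteq\sum_i\prod_{j\ne i}J_j$.
\item $\Coker(A)$ is decomposable.
\item $\Coker(A)$ splits: $\Coker(A)=\bigoplus M_i$, with $\Fitt_0(M_i)=J_i$.
\end{enumerate}
If $R$ is local, they are also equivalent to the reduction $UAV^{-1}=\bigoplus A_i$, with $I_{m_i}(A_i)=J_i$.
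\end{Theorem}
The proof is in \S\ref{Sec.Proof} and rests on the vanishing lemma of \S\ref{Sec.Vanishing}.
We verify the assumptions in examples in \S\ref{Sec.Examples}, and show that they are needed in \S\ref{Sec.Remarks}.

\subsection{Vector bundles on the blow-up of a Rees-linear ideal}\label{Sec.Vanishing}
\begin{Lemma}\label{Lem.Vanishing}
Let $R$ be local and let $X$ be the blow-up of a Rees-linear ideal $J$.
\begin{enumerate}[\bf 1.]
\item $H^0(X,\cO)=R$, and $H^p(X,\cO(-d))=0$ for $p\ge1$ and $0\le d\le p$.
\item Let $\cE$ be a vector bundle with $\det\cE\cong\cO(1)$, and let $\cO^n\to\cE$ be a surjection.
Then $H^p(X,\cE)=0$ for $p\geq1$, and the map $R^n\to H^0(X,\cE)$ is onto.
\item For each vector bundle $\cV$, the complex $\RG(X,\cV)$ is quasi-isomorphic to a bounded above complex
of finite free $R$-modules.
\end{enumerate}
\end{Lemma}
\begin{proof}
{\bf 1.} On $\PP=\PP_R^{\mu-1}$ the sheaf $\cO_X$ has the resolution $\tilde F_\bullet$.
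Here $\tilde F_0=\cO_\PP$, and $\tilde F_q$ is a finite sum of sheaves $\cO_\PP(-s)$ with $s\le q$.
Recall that $H^p(\PP,\cO(-s))=0$ for $p\ge1$, $s\le p$, and that quasi-coherent sheaves on $\PP$ have no cohomology in
degrees $\ge\mu$. Thus $H^{p+q}(\tilde F_q(-d))=0$ for all $q\ge0$, which gives the vanishing.
Similarly $H^q(\tilde F_q)=0$ for $q\ge1$, so the map $R\to H^0(X,\cO)$ is onto.
It is injective, as $X\supseteq\Spec R[1/b]$ for a non-zero divisor $b\in J$.

{\bf 2.} Let $\cF^*$ be the kernel of $\cO^n\to\cE$. We get the dual exact sequences
\[
0\to\cF^*\to\cO^n\to\cE\to0,\qquad0\to\cE^*\to\cO^n\to\cF\to0 .
\]
Denote the ranks of $\cE,\cF$ by $e,f$. As $\det\cE\cong\det\cF\cong\cO(1)$, we have
\begin{equation}\label{Eq.Dual}
\wedge^k\cE^*\cong(\wedge^{e-k}\cE)(-1),\qquad\wedge^k\cF^*\cong(\wedge^{f-k}\cF)(-1).
\end{equation}
Call a bundle \emph{admissible} if it is a finite tensor product of exterior powers of $\cE$ and of $\cF$.
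We claim that each admissible $\cT$ is a quotient of a trivial bundle, with the kernel having a finite filtration whose
quotients are of the form $\cT'(-1)$, $\cT'$ admissible.

Indeed, the kernel of $\wedge^a\cO^n\to\wedge^a\cE$ is filtered with the quotients
$\wedge^k\cF^*\otimes\wedge^{a-k}\cE$, $k\ge1$. They have the needed form by \eqref{Eq.Dual}.
The case of $\wedge^a\cF$ is symmetric. Given such surjections $V_1\to\cT_1$ and $V_2\to\cT_2$, with kernels $W_1,W_2$,
the kernel of $V_1\otimes V_2\to\cT_1\otimes\cT_2$ is an extension of $\cT_1\otimes W_2$ by $W_1\otimes V_2$.
This proves the claim.

It follows that $H^p(\cT(-d))=0$ for all admissible $\cT$, all $p\ge1$ and $0\le d\le p$.
We use descending induction on $p$, the case $p\ge\mu$ being trivial.
By the claim it suffices to have $H^p(\cO(-d))=0$ and $H^{p+1}(\cT'(-d-1))=0$.
These hold by part 1 and by the induction hypothesis.

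In particular $H^p(\cE)=0$ for $p\ge1$, and $H^1(\cF^*)=0$ by \eqref{Eq.Dual}. The latter gives the surjectivity.

{\bf 3.} Locally $\cV$ is a sum of copies of $\cO_X$. So on $\PP$ it has locally a resolution by finite free modules,
i.e., it is pseudo-coherent. The derived direct image under $\PP\to\Spec(R)$ preserves pseudo-coherence, over any
ring \cite[Exp.~III, \S2]{SGA}. (For Noetherian $R$ this is Serre's finiteness theorem.)
\end{proof}

\subsection{The proof of theorem \ref{Thm.Main}}\label{Sec.Proof}
The implication $3\Rightarrow2$ is trivial, and the statement on matrices follows by \S\ref{Sec.Notation}.iv.

For $2\Rightarrow1$ it suffices, by lemma \ref{Lem.Necessary}, to verify $J_i:J_j=J_i$ for $i\ne j$.
We can assume that $R$ is local. Apply lemma \ref{Lem.BaseChange} to $J=J_j$, $S=R/J_i$ and $\cV=\cO$.
As $\RG(X_j,\cO)=R$, we get $S=H^0((X_j)_S,\cO)$. On $(X_j)_S$ the ideal $J_j$ is invertible, hence $0:_SJ_j=0$.

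We prove $1\Rightarrow3$. We can assume that $(R,\cm)$ is local. We use induction on the number $s$ of non-principal
ideals among the $J_i$, for all local rings at once. The case $s=0$ is corollary \ref{Cor.Principal}. Let $s\ge1$.

For an $R$-scheme $Y$ denote by $\cN_i^Y\subseteq\cO_Y^m$ the saturation of $N\cO_Y$ with respect to $K_i$,
as in \S\ref{Sec.Notation}.ii. Put $X:=X_1\times_R\cdots\times_RX_r$.
By corollary \ref{Cor.Product} and the case $s=0$, the cokernel of $A$ splits over each local ring of $X$.

\medskip\noindent
{\bf Step 1.} \emph{For each $i$ we construct a finitely generated submodule $L_i\subseteq R^m$ such that}
\begin{equation}\label{Eq.Li}
N\subseteq L_i,\qquad H^0_{K_i}(R^m/L_i)=0,\qquad L_i\cO_X=\cN_i^X,\qquad\det(L_i)=J_i .
\end{equation}
If $J_i$ is not principal, put $j=i$. Otherwise take any $j$ with $J_j$ non-principal.
In both cases $J_i\cO_{X_j}$ is invertible. The induction hypothesis applies to the local rings of $X_j$.
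So $\cV:=\cN_i^{X_j}$ satisfies $\det(\cV)=J_i\cO_{X_j}$, and is a vector bundle by lemma \ref{Lem.Cramer}. Define
\[
L_i:=H^0(X_j,\cV)\subseteq H^0(X_j,\cO^m)=R^m .
\]
Then $N\subseteq L_i$. The module $R^m/L_i$ embeds into $H^0(\cO^m/\cV)$, so it has no $K_i$-torsion.

We show that $L_i$ generates $\cV$. Let $S$ be the local ring of $\prod_{l\ne j}X_l$ at a closed point.
The map $R\to S$ is local. By corollary \ref{Cor.Product} and lemma \ref{Lem.BaseChange}, the scheme
$Y:=X_j\times_RS$ is the blow-up of the Rees-linear ideal $J_jS$.
The local rings of $Y$ are local rings of $X$, so the cokernel of $A$ splits over them.
The isomorphism $\cO_Y^m/N\cO_Y\cong\bigoplus_l\cO_Y^m/\cN^Y_l$ and the snake lemma give the exact sequence
\begin{equation}\label{Eq.OnY}
0\to N\cO_Y\to\textstyle\bigoplus_l\cN_l^Y\to\cO_Y^{m(r-1)}\to0 .
\end{equation}
The last term is the cokernel of the diagonal map $\cO_Y^m\to(\cO_Y^m)^r$.
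The first term is a vector bundle generated by the columns of $A$.
Its determinant is $I\cO_Y\cong\cO_Y(1)$, because $K_jS$ is principal.
By lemma \ref{Lem.Vanishing} both outer terms of \eqref{Eq.OnY} have no higher cohomology.
Both are globally generated. Hence $\cN_i^Y$ is globally generated and has no higher cohomology.

The pullback $\cV_S$ maps into $\cN_i^Y$, and the image has the same determinant ideal, $J_i\cO_Y$.
By lemma \ref{Lem.Cramer} this is a surjection of bundles of rank $m$, hence an isomorphism.
For the same reason $\cV$ pulls back to $\cN_i^X$ on $X$. Now lemma \ref{Lem.BaseChange} gives
\[
\RG(X_j,\cV)\otimes^{\mathbf L}_RS\cong\RG(Y,\cN_i^Y),\qquad\text{a complex with cohomology in degree $0$ only.}
\]
By part 3 of lemma \ref{Lem.Vanishing}, the top non-zero module $H^p(X_j,\cV)$ is finitely generated.
Its formation commutes with $\otimes S$. By Nakayama's lemma $p=0$.
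Thus $L_i$ is finitely generated and $L_i\otimes S=H^0(Y,\cN_i^Y)$.
So the cokernel of $L_i\otimes\cO_{X_j}\to\cV$, a sheaf of finite type, pulls back to zero on $Y$.
The image of $Y\to X_j$ contains the fibre over $\cm$, and therefore all the closed points.
Hence $L_i$ generates $\cV$, and $L_i\cO_X=\cN_i^X$.

In particular $\det(L_i)\cO_{X_j}=J_i\cO_{X_j}$. If $i=j$, then part 2 of lemma \ref{Lem.Vanishing}, for $\cE=\cO(1)$,
shows that both $\det(L_i)$ and $J_i$ equal $H^0(X_j,\cO(1))$.
If $J_i=(f)$, then $H^0(X_j,\cO)=R$ gives $\det(L_i)=f\ca$ with $\ca\cO_{X_j}=\cO_{X_j}$, and so $\ca=R$.
This proves \eqref{Eq.Li}.

\medskip\noindent
{\bf Step 2.} \emph{We decompose a quotient of $M$.}
Consider the map $R^m\to\bigoplus R^m/L_i$. By \eqref{Eq.Li} it becomes surjective over the local ring of $X$ at a closed point.
So it is surjective, by Nakayama's lemma. Put $L:=\bigcap L_i\supseteq N$. Then $R^m/L\cong\bigoplus R^m/L_i$.
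By \S\ref{Sec.Notation}.iv we can write
\[
R^m=\textstyle\bigoplus R^{m_i},\qquad L=\bigoplus E_i,\qquad R^{m_i}/E_i\cong R^m/L_i .
\]
The modules $E_i$ are finitely generated and $\det(E_i)=J_i$. Thus $\det(L)=I=\det(N)$, and lemma \ref{Lem.Cramer} gives
\begin{equation}\label{Eq.NL}
N\cO_X=L\cO_X .
\end{equation}

\medskip\noindent
{\bf Step 3.} \emph{We prove that $N=L$.}
Otherwise there is a non-zero map $\psi=\sum\psi_i:\bigoplus E_i\to R/\cm$ with $\psi(N)=0$.
The sheaf $\cE_i:=E_i\cO_{X_i}$ is a vector bundle with determinant $\cO_{X_i}(1)$.
By part 2 of lemma \ref{Lem.Vanishing} no proper submodule of $E_i$ generates $\cE_i$.

Suppose $\psi_i\ne0$. Then $\ker\psi_i$ fails to generate $\cE_i$ at some closed point $p_i\in X_i$.
So a non-zero functional $\lambda_i:\cE_i\otimes k(p_i)\to k(p_i)$ vanishes on $\ker\psi_i$.
It does not vanish on $E_i$, and after rescaling we have $\lambda_i|_{E_i}=\psi_i$.
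If $\psi_i=0$, take any closed point $p_i$ and $\lambda_i=0$.

All the $p_i$ lie over $\cm$, so some point $p\in X$ projects to $p_1,\dots,p_r$.
The bundle $L\cO_X$ is the direct sum of the pullbacks of the $\cE_i$.
Hence $\sum\lambda_i$ is a non-zero functional on its fibre at $p$.
Its restriction to $L$ is $\psi$, so it vanishes on $N$. This contradicts \eqref{Eq.NL}.

Therefore $M=\bigoplus R^m/L_i$. The ideal $K_i$ kills all the summands except the $i$-th one, which has no $K_i$-torsion.
Hence $L_i=N_i$, and $M$ splits.\qed

\subsection{Examples}\label{Sec.Examples}
Denote by $\mu_\cp(J)$ the minimal number of generators of $J_\cp$.
An ideal is \emph{strongly Cohen--Macaulay} if its non-zero Koszul homology modules are Cohen--Macaulay.
In a regular ring this holds for the ideals that are locally in the linkage class of a complete intersection \cite{Hun}.
These include Cohen--Macaulay ideals of codimension two and Gorenstein ideals of codimension three.

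\begin{Corollary}\label{Cor.Numerical}
Let $R$ be a regular ring and let $J_1,\dots,J_r$ be strongly Cohen--Macaulay. Suppose:
\begin{enumerate}[\bf i.]
\item $\mu_\cp(J_i)\le\hgt\cp$ for each prime $\cp\supseteq J_i$;
\item $\sum_i(\mu_\cp(J_i)-1)\le\hgt\cp-2$ for each prime $\cp$ containing at least two of the $J_i$.
\end{enumerate}
Then the $J_i$ are Rees-linear and transversal. Hence, for a matrix of any size with $I_m(A)=J_1\cdots J_r$,
the cokernel splits if and only if \eqref{star} holds.
\end{Corollary}
For $r=2$ condition ii reads $\mu_\cp(J_1)+\mu_\cp(J_2)\le\hgt\cp$ along $V(J_1)\cap V(J_2)$.
\begin{proof}
Let $(R,\cm)$ be local of dimension $d$, and let $J=J_i\subseteq\cm$ have $\mu$ minimal generators.
We use the theorem of Herzog, Simis and Vasconcelos \cite{HSV}. For a strongly Cohen--Macaulay ideal satisfying i, it says that
the ring $\mathrm{gr}_J(R)$ is Cohen--Macaulay, and that the Rees algebra is resolved by the approximation complex.
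The $q$-th term of this complex is $Z_q\otimes R[T](-q)$, where $Z_q$ is the module of Koszul $q$-cycles.
Replace each $Z_q$ by a free $R$-resolution and take iterated mapping cones. This shows that $J$ is Rees-linear.

The ring $\mathrm{gr}_J(R)\otimes R/\cm$ has dimension at most $\mu$. So the grade of $\cm$ on $\mathrm{gr}_J(R)$ is
at least $d-\mu$. Hence each $J^a/J^{a+1}$ has depth at least $d-\mu$, and $\operatorname{pd}(R/J^a)\le\mu$.

We prove transversality by induction on $r$, the case $r=1$ being empty. Suppose
$\Tor_{>0}(R/J_i^{a_i},R/\prod_{j\ne i}J_j^{a_j})\ne0$, and localize at a minimal prime $\cp$ of its support.
This prime contains at least two of the ideals. By induction $\prod_{j\ne i}J_j^{a_j}$ is the derived tensor product of its
factors, so its projective dimension is at most $\sum_{j\ne i}(\mu_\cp(J_j)-1)$.
Thus the Tor modules are computed by a free complex of length at most $2+\sum_j(\mu_\cp(J_j)-1)\le\operatorname{depth}R_\cp$,
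whose higher homology has finite length. Such a complex is acyclic, by the acyclicity lemma \cite{PS}. This is a contradiction.
\end{proof}

\begin{Example}\label{Ex}
\begin{enumerate}[\bf i.]
\item For $m=n$ and $J_i=(f_i)$, theorem \ref{Thm.Main} gives the decomposition of \cite[Theorem 4.1]{KV},
by remark \ref{Rem.Coprime}.
\item Let $R$ be any ring and let $x_1,\dots,x_p,y_1,\dots,y_q$ be a regular sequence, with $y_1,\dots,y_q$ regular as well.
Put $J_1=(x)$ and $J_2=(y)$. These ideals are Rees-linear, by lemma \ref{Lem.BaseChange} applied to the ideal of
variables in a polynomial ring over $\mathbb Z$. They are transversal, as $R/J_i^a$ is filtered by free $R/J_i$-modules.
So a finitely presented module with $\Fitt_0=J_1J_2$ splits if and only if $\Fitt_1\subseteq J_1+J_2$.
\item Let $R$ be a polynomial ring over a field, and let the $J_i$ involve pairwise disjoint sets of variables.
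They are transversal by the K\"unneth formula. So only Rees-linearity has to be checked, for each ideal separately.
It holds, e.g., for ideals generated by $d$-sequences, whose approximation complexes also resolve the Rees
algebra, see \cite{HSV,Tru}.
\end{enumerate}
\end{Example}

\subsection{Remarks on the assumptions}\label{Sec.Remarks}
Let $R=k[x,y,t]$, for a field $k$, and put $z=t-x-y$. Let $B$ be either of the matrices
\[
B'=\begin{bmatrix}x&y&0\\0&x&y\end{bmatrix},\qquad B''=\begin{bmatrix}x&z&0\\0&z&y\end{bmatrix}.
\]
Put $J_1=(t)$ and $J_2=I_2(B)$, i.e., $J_2=(x,y)^2$, resp.\ $J_2=(xy,xz,yz)$.
These ideals are co-prime, as $t$ is a non-zero divisor modulo $J_2$. For $\epsilon\in\{0,1\}$ define
\[
A_\epsilon=\begin{bmatrix}t&0\\\epsilon b&B\end{bmatrix}\in\Mat_{3\times4}(R),\qquad b=\begin{bmatrix}y\\0\end{bmatrix}.
\]

\begin{Proposition}\label{Prop.Counter}
One has $I_j(A_1)=I_j(A_0)$ for all $j$. In particular $I_3(A_1)=J_1J_2$, and $A_1$ satisfies \eqref{star}.
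The module $M=\Coker(A_1)$ has no embedded primes, and it is not decomposable, even at the origin.
\end{Proposition}
\begin{proof}
For both values of $\epsilon$ we have $I_3=tJ_2$ and $I_1=(x,y,t)$.
The ideal $I_2(A_1)$ is generated by $I_2(A_0)=tI_1(B)+J_2$ and by $y$ times the second row of $B$.
These additional elements lie in $I_2(A_0)$. (For $B''$ use $y^2=ty-xy-yz$.)

Consider the exact sequence $0\to\Coker(B)\to M\to R/(t)\to0$. The outer terms are Cohen--Macaulay, and no component of
$V(J_2)$ lies in $V(t)$. So $M$ has no embedded primes, $H^0_\Sigma(M)=0$, and $M_1=R/(t)$.
If $M$ is decomposable, then $\phi$ is an isomorphism by lemma \ref{Lem.Necessary}, and $M\to R/(t)$ has a section.
Then $t\cdot(1,v)\in\Img(A_1)$ for some $v\in R^2$. This means $b\in\Img(B)+tR^2$.
But in both cases the columns of $B|_{t=0}$ span the $k$-space with the basis $(x,0),(y,x),(0,y)$.
It does not contain $b=(y,0)$.
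\end{proof}

\begin{enumerate}[\bf i.]
\item The matrix $A_0$ is block-diagonal. So for general co-prime factors \emph{no} criterion in terms of the
ideals $\{I_j(A)\}$ exists, in contrast to the square case. In particular the second condition in \eqref{Eq.Two} cannot be omitted.
The first cannot be omitted either: for $M=R/J_1J_2$ one has $M_i=R/J_i$ and $Q=R/(J_1+J_2)$.
\item For $B'$ the ideals are transversal, by example \ref{Ex}.iii. So Rees-linearity cannot be omitted from theorem \ref{Thm.Main}.
\item For $B''$ both ideals are radical and Rees-linear, and $R/J_1$, $R/J_2$ are Tor-independent.
So the powers in the definition of transversality cannot be omitted.
Here condition i of corollary \ref{Cor.Numerical} holds. Condition ii fails only at the origin, and only by one. Thus that bound is sharp.
\item Let $R$ be local and $A=A'\oplus A''$, where the blocks have the proper non-zero ideals of maximal minors $J_1,J_2$.
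Suppose $A'$ has more columns than rows. Cramer's rule gives vectors in $\ker(A')$ whose entries generate $J_1$.
The assumption $\ker(A)\subseteq I_m(A)R^n$ of \cite[\S1]{Ker} would give $J_1\subseteq J_1J_2$, contradicting Nakayama's lemma.
\end{enumerate}

\section{Decomposition along reduced subvarieties with mild singularities}
In this section $\Spec(R)$ is a smooth irreducible complex variety. Take a log resolution $Y\to\Spec(R)$, with
$J_i\cO_Y=\cO_Y(-D_i)$ and the relative canonical divisor $K_{Y/R}$. The multiplier ideal
\[
\cJ(J_1^{t_1}\cdots J_r^{t_r}):=H^0\big(Y,\cO_Y(K_{Y/R}-\lfloor\textstyle\sum t_iD_i\rfloor)\big)\subseteq R
\]
does not depend on the choice of $Y$.

\begin{Theorem}\label{Thm.Multiplier}
Let each $J_i$ be radical, of pure codimension $c_i$, with no minimal prime of $J_i$ containing $J_j$ for $j\ne i$.
Suppose $M$ has no embedded primes. Put $\cJ:=\cJ\big(J_1^{c_1-1/2}\cdots J_r^{c_r-1/2}\big)$.
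\begin{enumerate}[\bf 1.]
\item If \eqref{star} holds, then $\cJ\cdot Q=0$.
\item If $\cJ=R$, then $M$ is decomposable if and only if \eqref{star} holds.
\end{enumerate}
\end{Theorem}
\begin{proof}
The assumptions give $J_i:K_i=J_i$ and $H^0_\Sigma(M)=0$. So part 2 follows from part 1 and lemma \ref{Lem.Necessary}.
Part 1 is local. Thus we can assume that the canonical bundle of $\Spec(R)$ is trivial, and that $J_i$ is principal when $c_i=1$.
Choose $Y$ projective over $R$ and such that all the ideals $(J_i+J_j)\cO_Y$ are invertible as well.
Then locally on $Y$ the divisors $D_1,\dots,D_r$ are totally ordered.

\medskip\noindent
{\bf Step 1.} The sheaf $\cE:=N\cO_Y$ is a globally generated vector bundle with $\det\cE=\cO_Y(-\sum D_j)$.
Locally it is spanned by the columns of a square submatrix $A_0$. By \eqref{star} the entries of
$A_0^{-1}=\Adj(A_0)/\det(A_0)$ lie in $\sum_j\cO_Y(D_j)$. Hence $\cO_Y^m\subseteq\cE(\max_jD_j)$.

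Fix $i$ and put
\[
D':=\max_{j\ne i}D_j,\qquad D_0:=\min(D_i,D'),\qquad D:=K_{Y/R}-\textstyle\sum_j(c_j-1)D_j-D_0 .
\]
As $D_0\le\lfloor\frac12\sum D_j\rfloor$, we have $\cJ\subseteq H^0(Y,\cO_Y(D))$.
Locally one of $D_i,D'$ dominates the other, so the following sequence is exact:
\begin{equation}\label{Eq.MV}
0\to\cE(D_0+D)\to\cE(D_i+D)\oplus\cE(D'+D)\to\cE(\max_jD_j+D)\to0 .
\end{equation}

\medskip\noindent
{\bf Step 2.} We claim that $H^1(Y,\cE(D_0+D))=0$. This is Griffiths vanishing, and we recall the argument.
We have $\cE(D_0+D)\cong\omega_Y\otimes\cE\otimes\det\cE\otimes\cB$, where $\cB=\cO_Y(-\sum(c_j-2)D_j)$ is globally generated.
On the bundle $P=\PP(\cE)$ of one-dimensional quotients, our group equals $H^1(P,\omega_P\otimes\cO_P(m+1)\otimes\cB)$.
The line bundle $\cO_P(m+1)\otimes\cB$ is globally generated, and is ample on the generic fibre of $P\to\Spec(R)$.
So it is relatively nef and big. By the relative Kawamata--Viehweg theorem \cite[\S1-2]{KMM}, the twist of $\omega_P$ by such a
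bundle has no higher direct images. This proves the claim.

Take $h\in\cJ$ and $\xi\in R^m$. Then $h\xi$ is a section of the last term of \eqref{Eq.MV}. Hence
\[
h\xi=\eta+\eta',\qquad\eta\in H^0(\cE(D_i+D)),\qquad\eta'\in H^0(\cE(D'+D)).
\]
Here $\eta,\eta'$ are vectors of rational functions.

\medskip\noindent
{\bf Step 3.} Let $\cp$ be a prime of height one, or a minimal prime of some $J_j$. It contains at most one of the $J_j$.
Over $R_\cp$ the scheme $Y$ dominates the blow-up of $\cp$. So the $\cp$-adic valuation corresponds to a prime divisor $F\subset Y$.
The coefficient of $F$ in $K_{Y/R}$ is $\hgt\cp-1$. Its coefficient in $D_j$ is $1$ if $J_j\subseteq\cp$, and $0$ otherwise.
Thus $F$ appears in neither $D_0$ nor $D$. Therefore
\begin{equation}\label{Eq.Val}
\eta\in N\cO_{Y,F}\ \text{ if }J_i\not\subseteq\cp,\qquad\qquad\eta'\in N\cO_{Y,F}\ \text{ if }J_i\subseteq\cp .
\end{equation}
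In both cases $\eta$ and $\eta'$ are regular along $F$. Taking all the primes of height one we get $\eta,\eta'\in R^m$.

Now let $\cp$ be a minimal prime of some $J_j$. Then $I_\cp=\cp R_\cp$, so $M_\cp$ is a vector space over $k(\cp)$.
Hence it embeds into $M\otimes\cO_{Y,F}$. By \eqref{Eq.Val} both $J_i\eta$ and $K_i\eta'$ vanish in $M_\cp$.
These primes are all the associated primes of $M$, so $J_i\eta\subseteq N$ and $K_i\eta'\subseteq N$.
Thus $\eta\in N_j$ for $j\ne i$, and $\eta'\in N_i$. This gives $\phi(\eta)=(0,\dots,h\xi,\dots,0)$, with $h\xi$ in the $i$-th place.
As $i$ and $\xi$ are arbitrary, $hQ=0$.
\end{proof}

\begin{Example}
Let the ideals $J_i\subset\mathbb C[x]$ be radical, of pure codimensions $c_i$, and involve pairwise disjoint sets of variables.
A product of log resolutions is a log resolution. So $\cJ=R$ as soon as the log canonical threshold of each $J_i$ exceeds $c_i-\frac12$.
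For the ideal of maximal minors of a generic matrix the threshold equals the codimension \cite{Doc}.
Thus \eqref{star} decides the decomposability of every module without embedded primes whose Fitting ideal is a product of such ideals.
With at least two rows and codimension at least three these ideals are not Rees-linear, because of the Pl\"ucker relations.

The assumption $\cJ=R$ cannot be omitted from part 2, by proposition \ref{Prop.Counter} for $B''$.
\end{Example}

\end{document}
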